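\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\dba}{\mathcal{D}^b(A)}
\newcommand{\ka}{\mathcal{K}^b(\operatorname{proj}A)}
\newcommand{\PP}{P^\bullet}

\begin{document}

\title[The algebraic hearts of a gentle algebra]{A short proof of the geometric model for the algebraic hearts of a gentle algebra}
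\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang showed that an algebraic heart in the derived category of a gentle algebra is the module category of a gentle algebra defined by a dissection of a surface, and that its indecomposable objects are zigzag curves. We give a short proof which needs no classification of silting objects, no mapping cones and no model of the module category. The algebra is computed by letting a silting complex act on its own ends, and the zigzag condition is read off from the Gauss--Bonnet formula. The same action gives an elementary proof, with no curves or strings, that rigid perfect complexes over a gentle algebra have gentle endomorphism algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The derived category of a gentle algebra $A$ has a model on a marked surface, in which indecomposable objects are graded curves and morphisms are counted by intersections \cite{HKK17,OPS18}. The module category has a surface model as well \cite{BC21}. Chang \cite{Ch23} placed the two models on one surface and used this to describe all algebraic hearts of $\dba$, that is, the hearts of bounded t-structures which are length categories with finitely many simple objects.

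In this paper we give a simpler proof of his description. The terms in the statement are recalled in Section \ref{sec:prelim}.

\begin{theoremA}[Theorem \ref{thm:main}]\label{thm:A}
Let $A$ be a gentle algebra with surface model $(\cals,\calm,\Delta_A^*)$, and let $\calh$ be an algebraic heart of $\dba$.
\begin{enumerate}[\rm(1)]
\item The simple objects of $\calh$ are given by a simple-minded dissection $(\Delta_s,f)$.
\item $\calh$ is equivalent to $\modu\Gamma$, where $\Gamma$ is the degree zero part of the algebra of the graded simple coordinate $(\Delta_s^*,F^*)$. The algebra $\Gamma$ is gentle.
\item The indecomposable objects of $\calh$ are the complexes of the suitably graded zigzag arcs and closed zigzag curves on $(\cals,\calm,\Delta_s^*,F^*)$.
\end{enumerate}
\end{theoremA}

Parts (2) and (3) contain the main theorem of \cite{Ch23}, Theorem 3.6 there. Part (1) is the half of \cite[Theorem 3.2]{Ch23} which makes that theorem apply to every algebraic heart.

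The proof in \cite{Ch23} starts from the simple objects. It takes gentleness from the classification of silting objects and their endomorphism algebras in \cite{APS23}, and adapts that classification to simple-minded collections. It then builds the other objects by repeated smoothing, using the mapping cones of \cite{CPS19,OPS18} and the model of \cite{BC21}. For homologically smooth algebras one can instead change the generating arc system by a derived equivalence, as in \cite{HKK17,LQZ24}.

We use none of these tools. We quote two results, both also used in \cite{Ch23}. The first is the list of indecomposable complexes together with the \emph{dimensions} of their morphism spaces (Theorem \ref{thm:model}). The second is the general correspondence between algebraic hearts and silting objects (Theorem \ref{thm:KY}). The argument starts from the silting object $T$ of $\calh$ and rests on two observations.
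\begin{itemize}
\item There is a functor $V$ which sends the complex of an arc to the vector space spanned by its two ends. Angles between arcs act on $V(T)$ as matrix units. So $\End(T)$ is a visibly gentle algebra of matrices, and no composition of morphisms has to be computed.
\item The cohomology of a curve with respect to $\calh$ is counted by its crossings with the arcs of $T$, once these are slid along the boundary. Applied to the simple objects, this shows that the slid arcs form a simple coordinate. Applied to an arbitrary curve, it turns membership of $\calh$ into an angle sum in a disc.
\end{itemize}

For the bare statement that algebraic hearts are module categories of gentle algebras, the functor $V$ makes even Theorem \ref{thm:model} unnecessary. A one-page dimension count gives the following, which is originally due to Schr\"oer and Zimmermann \cite{SZ03}.

\begin{theoremA}[Theorem \ref{thm:rigid}]\label{thm:B}
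Let $T$ be a basic perfect complex over a gentle algebra with $\Hom(T,T[1])=0$. Then $\End(T)$ is gentle.
\end{theoremA}

Several ingredients come from earlier work. The description of gentle algebras by glued triangular matrices is that of Burban and Drozd \cite{BD17}, and $V$ is a simplified form of their passage to the normalization. Gradings by angles follow \cite{HKK17}. The chain maps in Lemma \ref{lem:ends} are the standard ones \cite{ALP16,OPS18,QZZ22}, and the argument that silting arcs do not cross is that of \cite{APS23}. Sliding endpoints is the twist of \cite{Ch23} and the half rotation of \cite{LQZ24}. The latter paper also has versions of \eqref{eq:count} and \eqref{eq:corner} for smooth algebras. In the proof of Theorem \ref{thm:B}, the signed trace is a relative of Gnedin's Frobenius form \cite{G19}, and the invariance of rigid complexes under a connected group goes back to \cite{HS01}. To our knowledge, the computation of $\End(T)$ through $V$ and the dimension count are new.

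Section \ref{sec:prelim} fixes notation and states the two quoted theorems. The functor $V$ is introduced in Section \ref{sec:ends}, and Theorem \ref{thm:A} is proved in Section \ref{sec:heart}. Section \ref{sec:rigid}, which is not needed for Theorem \ref{thm:A}, proves Theorem \ref{thm:B}. Section \ref{sec:example} contains an example.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$, with finite dimensional algebras and right modules. Maps are composed as functions. We write $\Hom^d(X,Y)=\Hom(X,Y[d])$, and $\Hom^\bullet$ for the sum over all $d$. A heart over a product of algebras is a product of hearts, so we take the gentle algebra $A$ to be connected.

\subsection{Gentle algebras as matrix algebras}\label{sub:matrix}

Let $E$ be a finite set with a partition into totally ordered subsets, called \emph{chains}, and with an involution $s\mapsto\bar s$ without fixed points. The notation $s<s'$ implies that $s$ and $s'$ lie in one chain. Let $kE$ be the vector space with basis $E$. For $s<s'$, let $u_{s,s'}\in\End_k(kE)$ send $s$ to $s'$ and kill the other basis vectors. For an orbit $i=\{s,\bar s\}$, let $e_i$ be the projection onto $ks\oplus k\bar s$. The $e_i$ and the $u_{s,s'}$ form a basis of a subalgebra
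\[\Lambda(E)\subseteq\End_k(kE).\]
Its vertices are the orbits, and its arrows are the $u_{s,s'}$ with $s,s'$ consecutive. Two arrows which meet at a vertex have zero product exactly when they meet it in different elements of the orbit, and these are the only relations. Hence $\Lambda(E)$ is gentle. Every gentle algebra has this form \cite[Section 2]{BD17}.

\subsection{Marked surfaces and graded curves}

We follow \cite{OPS18} in the notation of \cite{Ch23}. A \emph{marked surface} $(\cals,\calm)$ is a compact oriented surface with $\circ$-points and $\bullet$-points alternating on each boundary component, and with finitely many further $\circ$-points in the interior, the \emph{punctures}. A \emph{$\circ$-arc} or \emph{$\bullet$-arc} is a non-contractible curve joining two points of that kind. A $\circ$-arc is \emph{finite} if both its ends are on the boundary. Closed curves are primitive. Curves are taken up to homotopy away from the punctures and are drawn in minimal position.

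The algebra $A$ is given by a \emph{projective coordinate} $\Delta_A^*$. This is a set of non-crossing simple arcs, ending at $\bullet$-points or punctures, which cut $\cals$ into polygons with one boundary $\circ$-point each. Precisely, $A=\Lambda(E_A)$, where $E_A$ consists of the two sides of each arc of $\Delta^*_A$. The chains are formed by the sides of one polygon, ordered clockwise from its $\circ$-point.

Realize a polygon with $m$ sides as the rectangle $[0,m]\times[0,1]$. Its sides are the unit intervals of the top edge, and its $\circ$-point is on the bottom edge. Gluing the rectangles by half-turns gives a flat metric and a vertical direction on $\cals$ away from the punctures. A \emph{grading} of a curve is a continuous real function $g$ on it such that the tangent line is the vertical line turned anticlockwise by $\pi g$. We let curves cross $\Delta_A^*$ vertically. Then $g$ is an integer at each crossing, and it increases by one along a segment from a side $s$ to a side $s'>s$. So this is the notion of grading in \cite{OPS18,Ch23}. The \emph{degree} of an end of a finite graded arc is the value of $g$ at the nearest crossing.

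An \emph{oriented intersection} $a$ from $(\alpha,g)$ to $(\beta,h)$ is a clockwise angle from $\alpha$ to $\beta$ at a crossing or a common endpoint. Opposite angles at a crossing are identified. If $a$ has size $\pi\omega$, its \emph{degree} is the integer
\[\deg a=h-g+\omega,\]
with $g$ and $h$ evaluated at the vertex. Being an integer, it does not change under deformation. It is additive for adjacent angles. At a boundary $\circ$-point it is the degree of the end of $\beta$ minus that of the end of $\alpha$. The two oriented intersections at a crossing have degrees $d$ and $1-d$. Finally, suppose that $N$ segments of graded curves bound a disc with no puncture in its interior. The Gauss--Bonnet formula then reads
\begin{equation}\label{eq:GB}
\sum_{a\text{ interior angle}}\deg a=N-2 .
\end{equation}

\subsection{Simple-minded dissections and zigzag curves}

A \emph{simple coordinate} $\Delta_s^*$ is a set of non-crossing simple $\bullet$-arcs which cut $\cals$ into polygons, each containing exactly one $\circ$-point, possibly a puncture. For $\ell^*\in\Delta_s^*$, the dual $\circ$-arc $\ell$ crosses $\ell^*$ once and misses the other arcs. The dual arcs form the \emph{simple dissection} $\Delta_s$.

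The algebra of $\Delta_s^*$ is $\Lambda(E)$, where $E$ is the set of ends of its arcs, and the chains consist of the ends at one $\bullet$-point in clockwise order. Its arrows are the \emph{corners}, that is, the angles between consecutive arcs of $\Delta_s^*$. Each corner $a^*$ faces an angle $a$ between consecutive arcs of $\Delta_s$, as in Figure \ref{fig}.

\begin{definition}[\cite{Ch23}]\label{def}
Let $f$ be a choice of gradings of the arcs of $\Delta_s$. For each corner $a^*$ put $F(a)=\deg a$ and $F^*(a^*)=1-F(a)$.
\begin{enumerate}[\rm(1)]
\item $(\Delta_s,f)$ is a \emph{simple-minded dissection} if $F(a)\geq1$ for all $a$.
\item $\Gamma$ is the degree zero part of the algebra of $\Delta_s^*$, graded by $F^*$.
\item A $\circ$-arc or closed curve is \emph{zigzag} on $(\cals,\calm,\Delta_s^*,F^*)$ if it meets $\Delta_s^*$, and each segment between consecutive crossings cuts off an unpunctured triangle at a single corner $a^*$, with $F^*(a^*)=0$.
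\end{enumerate}
\end{definition}

In \cite{Ch23}, $F(a)$ is written as a difference of values of $f$. On the boundary this is $\deg a$, as noted above. At a puncture the arcs are first replaced by clockwise spirals. The difference has to be taken where the first spiral, having swept through $a$, runs parallel to the second, and this again gives $\deg a$.

\subsection{Derived categories and hearts}

A graded $\circ$-arc $(\alpha,g)$ defines a complex $\PP_{(\alpha,g)}$. A crossing $p$ with the arc $i$ of $\Delta_A^*$ contributes a summand $e_iA$ in degree $g(p)$. A segment between sides $s<s'$ contributes left multiplication by $u_{s,s'}$ to the differential. An end at a puncture is replaced by an infinite clockwise spiral, so the complex is perfect only if $\alpha$ is finite. A graded closed curve defines complexes $\PP_{(\alpha,g,\lambda,m)}$ for $\lambda\in k^*$ and $m\geq1$. Here each summand is taken $m$ times, and one component of the differential is multiplied by the Jordan block of size $m$ and eigenvalue $\lambda$. For a closed curve, $\PP_{(\alpha,g)}$ stands for any $\PP_{(\alpha,g,\lambda,1)}$.

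\begin{theorem}[{\cite{BM03,ALP16}, \cite[Sections 2 and 3]{OPS18}}]\label{thm:model}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Up to isomorphism, these complexes are the indecomposable objects of $\dba$. Different graded curves give non-isomorphic objects, and so do different pairs $(\lambda,m)$ on one closed curve.
\item Let $(\alpha,g)$ be a finite graded arc and $(\beta,h)$ a graded $\circ$-arc or closed curve. Then $\dim\Hom^d(\PP_{(\alpha,g)},\PP_{(\beta,h)})$ is the number of oriented intersections of degree $d$ from $\alpha$ to $\beta$, plus one if $\alpha=\beta$ and $h-g=d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 5.3, Theorem 6.1]{KY14}}]\label{thm:KY}
Let $\calh$ be an algebraic heart in the bounded derived category of a finite dimensional algebra $A$. There is a basic object $T=T_1\oplus\dots\oplus T_n$, with indecomposable $T_i$, which generates $\ka$ as a thick subcategory and satisfies $\Hom^d(T,T)=0$ for $d>0$, such that
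\[\calh=\{X\mid \Hom^d(T,X)=0\text{ for all }d\neq0\}\]
and $\Hom(T,-)\colon\calh\to\modu\End(T)$ is an equivalence.
\end{theorem}

In particular, $\Hom^\bullet(T,X)\neq0$ for $X\neq0$. The simple objects $S_1,\dots,S_n$ of $\calh$ are the simple-minded collection generating $\calh$. They are characterized by
\begin{equation}\label{eq:simples}
\dim\Hom^d(T_i,S_j)=\delta_{ij}\delta_{d0}.
\end{equation}

\section{The ends of a complex}\label{sec:ends}

The space $U=kE_A$ is a left $A$-module. It is the direct sum of the submodules $U_q$ spanned by the chains, one for each boundary $\circ$-point $q$. For $X\in\ka$ put
\[V_{q,d}(X)=H^d(X\otimes_AU_q),\qquad V(X)=\bigoplus_{q,d}V_{q,d}(X).\]
This defines a $k$-linear functor $V$ from $\ka$ to vector spaces.

\begin{lemma}\label{lem:ends}
Let $(\alpha,g)$ and $(\beta,h)$ be finite graded arcs.
\begin{enumerate}[\rm(1)]
\item The two ends of $\alpha$ form a basis of $V(\PP_{(\alpha,g)})$.
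\item Let $x$ be an end of $\alpha$ and $y$ an end of $\beta$, at the same point and of the same degree, with $y$ strictly after $x$ in clockwise order. Then there is a morphism $\psi\colon\PP_{(\alpha,g)}\to\PP_{(\beta,h)}$ such that $V(\psi)$ sends $x$ to $y$ and kills the other end of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $e_iA\otimes_AU=e_iU$ has the two sides of the arc $i$ as a basis. So $\PP_{(\alpha,g)}\otimes_AU$ is a direct sum of complexes, one for each segment into which $\Delta_A^*$ cuts $\alpha$. A segment between two sides gives $k\xrightarrow{1}k$, and each of the two end segments gives $k$.

(2) Traverse the arcs from $x$ and $y$, and number their segments $0,1,2,\dots$. Suppose that they make $r\geq0$ crossings together before they part. Their $r$-th segments lie in one polygon and lead to sides $s$ and $s'$, where we write $\circ$ in place of a side if the arc ends. Let $\psi$ be the identity on the summands of the $r$ common crossings, and zero elsewhere except as stated below.

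If $r=0$, then $s<s'$. If $r\geq1$, let $t$ be the side through which both arcs enter the polygon. Since $\beta$ runs to the right of $\alpha$, the exit $s$ comes before $s'$ in the following list: the sides greater than $t$, then $\circ$, then the sides smaller than $t$. This leaves two cases.

(a) \emph{$r=0$, or $t<s<s'$, or $s<s'<t$.} Give $\psi$ the further component $u_{s,s'}$ between the summands of the $(r+1)$-st crossings. For $r\geq 1$ the square at the $r$-th segments commutes, because $u_{s,s'}u_{t,s}=u_{t,s'}$ or $u_{s',t}u_{s,s'}=u_{s,t}$ respectively. The new component composes to zero with the differentials of the next segments, as these use the sides $\bar s$ and $\bar s'$. So $\psi$ is a chain map.

(b) \emph{$s>t$ or $s=\circ$, and $s'<t$ or $s'=\circ$.} The common summands form a quotient complex of $\PP_{(\alpha,g)}$ and a subcomplex of $\PP_{(\beta,h)}$. So $\psi$ is again a chain map.

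In both cases, $\psi\otimes U$ maps the complex of the $j$-th segment of $\alpha$ into that of the $j$-th segment of $\beta$ for $j\leq r$, and it kills the later segments. For $j=0$ it sends $x$ to $y$. For $1\leq j\leq r$, at least one of the two segments is not an end segment, so its complex is acyclic.
\end{proof}

\section{The geometric model for the algebraic hearts}\label{sec:heart}

Fix an algebraic heart $\calh$ of $\dba$, and take $T$ as in Theorem \ref{thm:KY}. We first reduce closed curves to the case $m=1$.

\begin{lemma}\label{lem:band}
Let $X_m=\PP_{(\beta,h,\lambda,m)}$. Then $\Hom^1(X_m,X_m)\neq0$, and $X_m\in\calh$ if and only if $X_1\in\calh$. In that case $X_1$ is a proper subobject of $X_m$ for $m>1$.
\end{lemma}

\begin{proof}
The invariant subspaces of a Jordan block give triangles $X_l\to X_{l+m}\to X_m\to X_l[1]$. They do not split, since $X_{l+m}$ is indecomposable. By their long exact sequences and induction, the largest and the smallest $d$ with $\Hom^d(T,X_m)\neq0$ do not depend on $m$. If the terms lie in $\calh$, the triangles are short exact sequences in $\calh$.
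\end{proof}

\subsection{The algebra of the heart}

Each $T_i$ is perfect and has no self-extension. By Theorem \ref{thm:model} and Lemma \ref{lem:band}, it is the complex of a finite graded arc $\tau_i$. These arcs are distinct, since no $T_j$ is a nonzero shift of a $T_i$. Because $\Hom^d(T,T)=0$ for $d>0$, all oriented intersections among them have degree at most $0$. One of the numbers $d$ and $1-d$ is always positive, so the $\tau_i$ are simple and do not cross.

Let $E_T$ be the set of ends of the $\tau_i$, with the involution exchanging the two ends of each arc. As chains take the sets of ends with a given endpoint and a given degree, in clockwise order.

\begin{proposition}\label{prop:end}
The functor $V$ induces an isomorphism $\End(T)\cong\Lambda(E_T)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ends}(1), $V$ gives an algebra homomorphism $\End(T)\to\End_k(kE_T)$. It sends the identity of $T_i$ to $e_i$. By Lemma \ref{lem:ends}(2), its image contains every $u_{x,y}$ with $x<y$, and hence contains $\Lambda(E_T)$. By Theorem \ref{thm:model}(2),
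\[\dim\End(T)=n+\#\{(x,y)\mid x<y\text{ in }E_T\}=\dim\Lambda(E_T).\qedhere\]
\end{proof}

\subsection{The simple objects}

Slide all ends of the $\tau_i$ simultaneously along the boundary, with the surface on the left, to the next $\bullet$-point, and carry the gradings along. We obtain non-crossing simple graded $\bullet$-arcs $\ell_1^*,\dots,\ell_n^*$. The order of the ends and the degrees of the angles between them are unchanged. By the \emph{degree} of a crossing of a graded curve $\beta$ with $\ell_i^*$ we mean that of the oriented intersection from $\ell_i^*$ to $\beta$.

\begin{lemma}
For every graded $\circ$-arc or closed curve $(\beta,h)$,
\begin{equation}\label{eq:count}
\dim\Hom^d(T_i,\PP_{(\beta,h)})=\#\{\text{crossings of $\beta$ with $\ell_i^*$ of degree $d$}\}.
\end{equation}
\end{lemma}

\begin{proof}
In the universal cover of the punctured surface, a lift of $\ell_i^*$ crosses a lift of $\beta$ once if it separates the ends of that lift, and otherwise not at all. A sliding end passes no $\circ$-point, and it sweeps over exactly those ends at its starting point which follow it clockwise. So there is a crossing exactly when the corresponding lift of $\tau_i$ crosses the lift of $\beta$, or is followed by it clockwise at a common endpoint, or coincides with it. These are the three kinds of contribution in Theorem \ref{thm:model}(2), and sliding preserves their degrees.
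\end{proof}

\begin{proposition}\label{prop:simples}
The arcs $\ell_i^*$ form a simple coordinate $\Delta_s^*$. The simple objects of $\calh$ are the complexes of the dual arcs, for gradings $f$ which make $(\Delta_s,f)$ a simple-minded dissection. Every corner $a^*$ satisfies
\begin{equation}\label{eq:corner}
F^*(a^*)=\deg a^*\leq0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $S_j$ comes from a closed curve. Then $m=1$ by Lemma \ref{lem:band}. By \eqref{eq:count}, changing $\lambda$ gives a non-isomorphic object which still satisfies \eqref{eq:simples}. This is impossible. So $S_j$ is the complex of a graded $\circ$-arc $(\ell_j,f_j)$. By \eqref{eq:simples} and \eqref{eq:count}, $\ell_j$ crosses $\ell_j^*$ once, in degree $0$, and misses the other $\ell_i^*$.

Cut $\cals$ along the $\ell_i^*$. Every piece borders some $\ell_j^*$, so it contains an end of $\ell_j$, and thus a $\circ$-point. If a piece contained two $\circ$-points or were not a disc, it would contain a non-contractible $\circ$-arc. By \eqref{eq:count}, this arc would give an object $X\neq0$ with $\Hom^\bullet(T,X)=0$, which is impossible. So the $\ell_i^*$ form a simple coordinate, and the $\ell_i$ are its dual arcs.

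The angles $a$ and $a^*$ are opposite in a quadrilateral whose other two angles have degrees $0$ and $1$; see Figure \ref{fig}. By \eqref{eq:GB}, $F(a)+\deg a^*+1=2$, so $F^*(a^*)=\deg a^*$. This is the degree of an angle between the $\tau_i$, so it is at most $0$. Hence $F(a)\geq1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[thick] (-2.6,3)--(0,0)--(2.6,3);
\draw[thick,red] (-2.6,0.4)--(0,3.4)--(2.6,0.4);
\draw[thick,fill=white] (0,0) circle (0.08);
\fill[red] (0,3.4) circle (0.08);
\node at (0,0.6) {\small$a$};
\node at (0,2.8) {\small$a^*$};
\node at (-1,1.7) {\small$0$};
\node at (1,1.7) {\small$1$};
\node at (-2.9,3) {\small$\ell_i$};
\node at (2.9,3) {\small$\ell_j$};
\node[red] at (-2.9,0.4) {\small$\ell_i^*$};
\node[red] at (2.9,0.4) {\small$\ell_j^*$};
\begin{scope}[xshift=8cm]
\draw[thick,red] (-2.6,0.2)--(-1.5,3)--(1.5,3)--(2.6,0.2);
\fill[red] (-1.5,3) circle (0.08);
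\fill[red] (1.5,3) circle (0.08);
\draw[thick] (-3,1)--(3,1);
\node at (0,0.6) {\small$\beta$};
\node at (-1.85,1.35) {\small$d$};
\node at (1.35,1.35) {\small$1-d'$};
\node at (-1.2,2.6) {\small$a_1^*$};
\node at (1.2,2.6) {\small$a_2^*$};
\end{scope}
\end{tikzpicture}
\caption{The two discs to which \eqref{eq:GB} is applied. On the right, $r=2$.}\label{fig}
\end{figure}

\subsection{The indecomposable objects}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $\calh$ be an algebraic heart of $\dba$. Its simple objects are given by a unique simple-minded dissection $(\Delta_s,f)$. The associated algebra $\Gamma$ is gentle, and $\calh$ is equivalent to $\modu\Gamma$.

Every indecomposable object of $\calh$ is $\PP_{(\beta,h)}$ for a zigzag arc $\beta$, or $\PP_{(\beta,h,\lambda,m)}$ for a closed zigzag curve $\beta$, on $(\cals,\calm,\Delta_s^*,F^*)$. Conversely, every zigzag curve has exactly one grading $h$ for which these objects lie in $\calh$.
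\end{theorem}

\begin{proof}
The dissection exists by Proposition \ref{prop:simples} and is unique by Theorem \ref{thm:model}(1). Identify the ends of the $\ell_i^*$ with those of the $\tau_i$. By \eqref{eq:corner}, the basis element $u_{x,y}$ of the algebra of $\Delta_s^*$ has $F^*$-degree $\deg y-\deg x$. Hence $\Gamma=\Lambda(E_T)$, which is gentle. Theorem \ref{thm:KY} and Proposition \ref{prop:end} give $\calh\simeq\modu\Gamma$.

For the second part we may assume $m=1$, by Lemma \ref{lem:band}. By \eqref{eq:count}, a graded curve $(\beta,h)$ always meets $\Delta_s^*$, and it lies in $\calh$ exactly when all its crossings with $\Delta_s^*$ have degree $0$.

Consider a segment of $\beta$ between consecutive crossings. If its polygon contains a puncture, lift the segment to the universal cover of the punctured polygon. The segment cuts off a disc which contains no $\circ$-point and has corners $a_1^*,\dots,a_r^*$. Here $r\geq1$, by minimal position. The two other angles of the disc have degrees $d$ and $1-d'$, where $d$ and $d'$ are the degrees of the two crossings in a suitable order; see Figure \ref{fig}. By \eqref{eq:GB} and \eqref{eq:corner},
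\[d-d'=(r-1)+\sum_{j=1}^r\bigl(-F^*(a_j^*)\bigr),\]
and every term on the right is non-negative. So $d=d'$ if and only if $r=1$ and $F^*(a_1^*)=0$. This is the zigzag condition, and therefore every curve in $\calh$ is zigzag.

Conversely, on a zigzag curve choose the value of $h$ which gives one crossing degree $0$, and extend $h$ continuously. Each following crossing then has degree $0$. In particular, $h$ returns to its initial value if the curve is closed. This is the required grading.
\end{proof}

\section{Gentleness without the surface}\label{sec:rigid}

In this section we use only the presentation $A=\Lambda(E)$ and the definition of $V$, with $q$ running over the chains of $E$. We write $D$ for the $k$-dual. Together with Theorem \ref{thm:KY}, the next result shows again that every algebraic heart of $\dba$ is the module category of a gentle algebra.

\begin{theorem}\label{thm:rigid}
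Let $T=T_1\oplus\dots\oplus T_n\in\ka$ be basic, with indecomposable $T_i$, and suppose that $\Hom^1(T,T)=0$. Then $B=\End(T)$ is gentle.
\end{theorem}

\begin{proof}
Put $M=\prod_q\End_k(U_q)\supseteq A$, and let $G$ be the torus of invertible diagonal matrices in $M$. It acts on $A$ by conjugation and fixes the $e_i$. Write the terms of $T$ as sums of modules $e_iA$. For $\gamma\in G$, let $T^\gamma$ be obtained by applying $\gamma$ to the entries of the differential. We write $\mathcal{H}om$ for the total Hom complex.

\emph{Step 1: $T^\gamma\cong T$ for all $\gamma\in G$.} The terms of $\mathcal{H}om_A(T,T^\gamma)$ do not depend on $\gamma$, and its differentials $\partial^0_\gamma$ and $\partial^1_\gamma$ depend regularly on $\gamma$. The sum of their ranks is at most the dimension of the term of degree $1$, with equality at $\gamma=1$ because $\Hom^1(T,T)=0$. Ranks are lower semicontinuous, so both are constant near $1$. The kernels of $\partial_\gamma^0$ therefore form a vector bundle near $1$. The identity of $T$ extends to a local section, which is invertible near $1$. So the subgroup $\{\gamma\mid T^\gamma\cong T\}$ contains a non-empty Zariski open set, and it equals $G$.

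\emph{Step 2: an exact sequence.} If the chains have $m_q$ elements, then
\[\dim A=\tfrac12\sum_q m_q+\sum_q\tbinom{m_q}{2}=\tfrac12\dim M.\]
Choose $\varepsilon\in G$ whose entries at $s$ and $\bar s$ are $1$ and $-1$, in some order, for each orbit. Then $\tr(\varepsilon a)=0$ for all $a\in A$. So the non-degenerate form $\tr(\varepsilon xy)$ on $M$ vanishes on $A\times A$. By the dimension formula, the map $x\mapsto\tr(\varepsilon x\,\cdot)|_A$ gives an exact sequence of $A$-bimodules
\[0\to A\to M\to{}_\varepsilon DA\to0,\]
where the left action on $DA$ is twisted by conjugation with $\varepsilon$. Apply the exact functor $\mathcal{H}om_A(T,T\otimes_A-)$. Since $\Hom_A(P,Q\otimes_ADA)=D\Hom_A(Q,P)$ for finitely generated projective modules $P$ and $Q$, we get
\[0\to\mathcal{H}om_A(T,T)\to\prod_q\mathcal{H}om_k(T\otimes_AU_q,T\otimes_AU_q)\to D\mathcal{H}om_A(T^\varepsilon,T)\to0 .\]
By Step 1 and the hypothesis, the left term has no cohomology in degree $1$ and the right term has none in degree $-1$. So we have an exact sequence
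\[0\to B\xrightarrow{\;V\;}\prod_{q,d}\End_k\bigl(V_{q,d}(T)\bigr)\to DB\to0 .\]
With $m_{q,d}=\dim V_{q,d}(T)$, it gives $2\dim B=\sum m_{q,d}^2$. The same formula for $T_i$ shows that $\sum(\dim V_{q,d}(T_i))^2$ is even and positive. Hence $\dim V(T_i)\geq2$.

\emph{Step 3: counting.} We have $B/\rad B=k^n$. Composition series of the $B$-modules $V_{q,d}(T)$ therefore provide ordered bases in which $\rad B$ is strictly triangular and each basis vector lies in some $V(T_i)$. Now
\[n=\dim B-\dim\rad B\geq\tfrac12\sum m_{q,d}^2-\sum\tbinom{m_{q,d}}{2}=\tfrac12\sum_i\dim V(T_i)\geq n .\]
So equality holds throughout. Thus $\rad B$ consists of all strictly triangular matrices, and each $V(T_i)$ contains exactly two basis vectors. This says that $B\cong\Lambda(E')$, where the chains of $E'$ are the chosen bases and the involution exchanges the two basis vectors of each $V(T_i)$.
\end{proof}

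\section{An example}\label{sec:example}

Let $A$ be the path algebra of the linearly oriented quiver of type $A_3$, with projective modules $P_1\subset P_2\subset P_3$. Its surface is a disc with $\circ$-points $q_0,\dots,q_3$ in clockwise order, and $P_i$ is the arc $q_0q_i$. Let $C=(P_2\to P_3)$, placed in degrees $-1$ and $0$; this is the arc $q_2q_3$. For $d\geq0$ consider the silting object
\[T=P_1[-d]\oplus P_3\oplus C .\]
The ends at $q_0$ have degrees $d$ and $0$, and both ends at $q_3$ have degree $0$. So $\Delta_s^*$ has two corners, of degrees $-d$ and $0$, and they lie in the same polygon.

If $d=0$, then $\Gamma$ has two arrows. Their product is zero, because they use different ends of $P_3$. Five of the six $\circ$-arcs are zigzag, namely the three arcs of $\Delta_s$ and one arc for each corner. If $d>0$, then the arrow at $q_0$ disappears together with its zigzag arc, and $\Gamma\cong k\times kA_2$ has four indecomposable modules. The sixth arc cuts off both corners, so no shift of its complex lies in the heart.

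\end{document}
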